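\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\wqo}{\textsc{wqo}\xspace}
\newcommand{\age}[1]{\textsc{Age}(#1)}

\title{A short proof of the WQO dichotomy for 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petri nets with data are parametrized by a relational structure, the data domain. The WQO Dichotomy Conjecture predicts that a homogeneous data domain either gives rise to a well quasi-order, or makes all the standard decision problems for these nets undecidable. Lasota and Pi\'orkowski proved this for strongly homogeneous 3-graphs (complete graphs with three edge colors) by a long analysis of amalgamation diagrams.

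We give a short proof of their theorem. It uses no classification of homogeneous structures, and it applies to all homogeneous 3-graphs, strongly homogeneous or not.
\end{abstract}

\section{Introduction}

A token in a Petri net with data holds an element of a fixed structure, and a transition may test the relations among the elements it consumes and produces. For a pure set or a dense linear order, problems such as termination and coverability are decidable~\cite{LNORW}, because the configurations are well quasi-ordered and the theory of well-structured transition systems applies~\cite{FS}. Lasota extended this argument to every effective homogeneous structure that \emph{admits \wqo}, and conjectured that there are no other decidable cases. (Section~\ref{sec:pn} has the definitions.)

\begin{conjecture}[WQO Dichotomy Conjecture~\cite{Las}]
If an effective homogeneous structure does not admit \wqo, then all the standard problems are undecidable for Petri nets over it.
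\end{conjecture}

Lasota and Pi\'orkowski~\cite{LP} proved the conjecture for strongly homogeneous 3-graphs, by showing that such a structure admits \wqo or contains arbitrarily long induced paths. Their proof invokes the classifications of homogeneous graphs~\cite{LW} and of homogeneous bipartite graphs~\cite{JTS}, and its main case runs through more than two dozen amalgamation diagrams. They left open whether strong homogeneity can be weakened to homogeneity.

\paragraph{Contributions}
We prove both results of~\cite{LP}, on paths and on undecidability, for all homogeneous 3-graphs (Theorems~\ref{thm:main} and~\ref{thm:core}). The only outside results we need are the theorems of Ramsey and Fra\"iss\'e, the lemmas of Higman and K\"onig, and the undecidability of halting for two-counter machines.

There are two main simplifications. First, we split into cases by a single parameter: the size of a monochromatic clique that can be placed apart from a three-vertex path. This makes the classification theorems unnecessary. Second, we strengthen the induction that produces long paths, so that it runs over a whole family of homogeneous structures. It then suffices to find just \emph{two} three-vertex paths apart from each other, and two applications of symmetry do so (Lemma~\ref{lem:two}).

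\paragraph{Related research}
Several ideas come from~\cite{LP}: treating one color as a non-edge, adding isolated vertices before isolated paths, lengthening paths by gluing them at an end, the alternating path of Section~\ref{sec:C}, and simulating counters along a path. Deriving one amalgamation class from another, and arguing by induction over all classes with given properties, are techniques from the classifications of Lachlan and Woodrow~\cite{LW} and Cherlin~\cite{Ch98}. Lemma~\ref{lem:paw} is a special case of Olariu's theorem on paw-free graphs~\cite{Ol}; we include its proof.

Cherlin~\cite{Ch99} classified the infinite imprimitive homogeneous 3-graphs. Labeled well quasi-ordering of hereditary graph classes has recently been related to clique-width and to existential transductions of paths~\cite{DL,DMT}. We use none of these results.

\paragraph{Outline}
Section~\ref{sec:pn} fixes the terminology and Section~\ref{sec:results} states the two theorems. Section~\ref{sec:red} derives undecidability from long paths. Section~\ref{sec:core} divides the proof of the structural theorem into three cases, which occupy Sections~\ref{sec:C}--\ref{sec:A}.

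\section{Petri nets with homogeneous data}\label{sec:pn}

\paragraph{Homogeneous 3-graphs}
A \emph{3-graph} $\G=(V,C_1,C_2,C_3)$ is a complete graph on a finite or countably infinite set $V$, whose edges are partitioned into three \emph{colors}, some possibly empty. We identify a subset of $V$ with the 3-graph it induces. An \emph{embedding} is a color-preserving injection, and $\age{\G}$ is the class of finite 3-graphs that embed in $\G$. We call $\G$ \emph{homogeneous} if each isomorphism between finite subsets of $\G$ extends to an automorphism.

A class $\K$ has \emph{amalgamation} if for all embeddings $f_1\colon A\to B_1$ and $f_2\colon A\to B_2$ between its members, with $A$ possibly empty, there are $D\in\K$ and embeddings $g_i\colon B_i\to D$ with $g_1f_1=g_2f_2$. Fra\"iss\'e's theorem~\cite[Section~7.1]{Ho} says that a nonempty class of finite 3-graphs, closed under isomorphism and substructures, is the age of a homogeneous 3-graph if and only if it has amalgamation. \emph{Strong} homogeneity, which we never assume, also requires that the images of $g_1$ and $g_2$ can be made to meet only in the image of $A$.

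\paragraph{Admitting \wqo}
A quasi-order is a \emph{well quasi-order} (\wqo) if every infinite sequence $x_1,x_2,\dots$ has $x_i\le x_j$ for some $i<j$. A finite product of \wqo{}s is a \wqo. By Higman's lemma~\cite{Hi}, finite lists over a \wqo form a \wqo, where a list is below another if it is termwise below a sublist of it.

Given a quasi-order $X$, we compare labeled structures $\alpha\colon A\to X$ and $\beta\colon B\to X$, where $A,B\in\age{\G}$, by putting $\alpha\le\beta$ if some embedding $h\colon A\to B$ has $\alpha(v)\le\beta(h(v))$ for all $v\in A$. We say that $\G$ \emph{admits \wqo} if this order is a \wqo whenever $X$ is. A finite $\G$ admits \wqo, since it has finitely many subsets and finite powers of $X$ are \wqo{}s.

\paragraph{Petri nets with data}
A \emph{Petri net with data $\G$} has finitely many places and transitions, joined by arcs. The arcs carry disjoint finite nonempty sets of variables, and each transition carries a first-order formula over $\G$ in the variables of its arcs. A \emph{configuration} is a finite multiset of \emph{tokens}, each consisting of a place and a vertex of $\G$. To fire a transition, choose a valuation satisfying its formula. Then remove one token for each variable on an incoming arc, and add one for each variable on an outgoing arc, with the corresponding place and value. A \emph{run} is a maximal sequence of firings. A configuration \emph{covers} another if it contains an image of it under an automorphism of $\G$.

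\paragraph{Standard decision problems}
The domain $\G$ is fixed, and the input includes a net and an initial configuration. The \emph{standard problems} are:
\begin{itemize}\itemsep0pt
\item \emph{termination}: are all runs finite?
\item \emph{boundedness}: are finitely many configurations reachable, up to automorphism?
\item \emph{place non-emptiness}: can a token be put on a given place?
\item \emph{coverability}: can a given configuration be covered?
\item \emph{inevitability}: given finitely many configurations, does every run reach a configuration that covers none of them?
\end{itemize}
They are decidable if $\G$ is homogeneous, admits \wqo, and is \emph{effective}, meaning that its age is decidable~\cite{Las}.

\section{Results}\label{sec:results}

For strongly homogeneous $\G$, the following are Theorems~3 and~4 of~\cite{LP}.

\begin{theorem}\label{thm:main}
If a homogeneous 3-graph $\G$ does not admit \wqo, then every standard problem is undecidable for Petri nets with data $\G$.
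\end{theorem}

\begin{theorem}\label{thm:core}
If a homogeneous 3-graph $\G=(V,C_1,C_2,C_3)$ does not admit \wqo, then one of the graphs $(V,C_i\cup C_j)$, with $i=j$ allowed, has arbitrarily long induced paths.
\end{theorem}

The converse of Theorem~\ref{thm:core} is immediate, as induced paths of different lengths become incomparable once their ends are labeled.

\section{Theorem~\ref{thm:core} implies Theorem~\ref{thm:main}}\label{sec:red}

Suppose that $(V,E)$, where $E=C_i\cup C_j$, has arbitrarily long induced paths. Up to isomorphism of 3-graphs with numbered vertices, these paths form an infinite, finitely branching tree under the prefix order. By K\"onig's lemma the tree has an infinite branch. By homogeneity, each path representing a node of the branch extends to one representing the next node. So $(V,E)$ has an infinite induced path. Fix its first edge $v_0v_1$.

Given a deterministic two-counter machine $M$ started with zero counters, we build a net that simulates it. A single token moves among \emph{control} places and sequences the operations below. Some other places are \emph{registers}, each holding exactly one token. One more place, the \emph{store}, holds the vertices of an induced path $v_0\dots v_t$ of $(V,E)$, initially with $t=1$. Copies of $v_0$, $v_1$ and $v_t$ are kept in registers. A transition reads a token by removing it and returning one with the same value.

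\paragraph{Counters}
A \emph{pointer} at position $s$ is a pair of registers holding $(x,y)=(v_s,v_{s+1})$. To move it right, read a stored $z\ne x$ with $z\mathrel{E}y$ and replace $(x,y)$ by $(y,z)$. To move it left, read a stored $z\neq y$ with $z\mathrel{E}x$ and replace $(x,y)$ by $(z,x)$. Since the path is induced, $z$ is unique in both cases. Each counter is the position of a pointer, and the zero test is $x=v_0$.

\paragraph{Extending the path}
Guess a vertex $w$ with $w\mathrel{E}v_t$. Move a third pointer from position $0$ to the right until $y=v_t$, requiring $x\ne w$ and $\neg(x\mathrel{E}w)$ at every position. If this succeeds, then $v_0\dots v_tw$ is an induced path, and we store $w$ as $v_{t+1}$.

\medskip
The net works in rounds. In each it extends the path and then executes one instruction of $M$, so the pointers always have room to move. When $M$ halts, the control token goes to a place $\mathit{halt}$. We also let the control token move from any other control place to a place $\mathit{stop}$, where nothing is enabled. Thus every finite run ends in $\mathit{stop}$.

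If $M$ halts, then all runs have bounded length and so reach $\mathit{stop}$. The reachable configurations have bounded size, so by homogeneity there are finitely many up to automorphism. The run that guesses along the infinite path, and does not stop early, marks $\mathit{halt}$.

If $M$ does not halt, then no run marks $\mathit{halt}$. Guessing along the infinite path gives an infinite run that avoids $\mathit{stop}$ and makes the store grow without bound.

The halting problem, which is undecidable~\cite{Mi}, therefore reduces to all five standard problems. For coverability, use a single token on $\mathit{halt}$. For inevitability, use the one-token configurations on the control places other than $\mathit{stop}$. \qed

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

For a color $c$, let $\G_c$ be the graph of $c$-edges and $\overline{\G_c}$ its complement. These six graphs are exactly the graphs in Theorem~\ref{thm:core}. Call $\G$ \emph{tame} if none of them has arbitrarily long induced paths. Subsets of a tame 3-graph are tame. We show that \emph{every tame homogeneous 3-graph admits \wqo}, by induction on the number of colors occurring in it. We may assume that $\G$ is infinite.

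A color $c$ is \emph{large} if $\G$ has an infinite $c$-clique. By Ramsey's theorem, some color is large. The following notions refer to a large color $c$, which will be clear from the context.
\begin{itemize}\itemsep0pt
\item We write $x\sim y$ if $xy$ is a $c$-edge. Two sets are \emph{apart} if they are disjoint and all edges between them have color $c$. The set of vertices apart from $A$ is $N(A)$.
\item A \emph{cherry} is a triangle with exactly one $c$-edge, that is, an induced three-vertex path of $\overline{\G_c}$.
\item The \emph{rank} of $c$ is the supremum of the sizes of $c$-cliques that are apart from a cherry. It is $0$ if there are no cherries.
\end{itemize}

\paragraph{Sketch of the proof}
At least one of the following holds.
\begin{enumerate}\itemsep0pt
\item[A)] Some large color $c$ has infinite rank. We find long induced paths in $\overline{\G_c}$ (Section~\ref{sec:A}).
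\item[B)] Some large color $c$ has finite positive rank. We find long induced paths in $\G_c$ (Section~\ref{sec:B}).
\item[C)] Every large color has rank $0$. We show that $\G$, being tame, admits \wqo (Section~\ref{sec:C}).
\end{enumerate}
Since tameness excludes A) and B), this proves the theorem. We begin with two lemmas shared between the cases. An equivalence relation is \emph{invariant} if all automorphisms preserve it.

\begin{lemma}\label{lem:basic}
Let $\G$ be homogeneous and let $c$ be large.
\begin{enumerate}\itemsep0pt
\item[(a)] Every bijection between finite $c$-cliques extends to an automorphism, and every finite $c$-clique lies in an infinite one.
\item[(b)] $N(A)$ is homogeneous for every finite set $A$.
\item[(c)] The classes of an invariant equivalence relation are homogeneous and pairwise isomorphic. No color occurs both inside a class and between two classes.
\end{enumerate}
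\end{lemma}

\begin{proof}
(a) Such a bijection is an isomorphism. In particular, an automorphism moves any finite $c$-clique into a given infinite one.
(b) Extend a finite partial isomorphism of $N(A)$ by the identity on $A$, and then to an automorphism of $\G$. This automorphism preserves $N(A)$.
(c) Automorphisms permute the classes, and act transitively on the vertices and on the ordered edges of each color. An automorphism extending a nonempty partial isomorphism of a class preserves that class.
\end{proof}

A graph is \emph{complete multipartite} if its vertices are divided into \emph{parts}, with two vertices adjacent exactly when they lie in different parts.

\begin{lemma}\label{lem:paw}
If $\G$ is homogeneous and $c$ is a large color of rank $0$, then every component of $\G_c$ is complete multipartite with infinitely many parts.
\end{lemma}

\begin{proof}
We work in $\G_c$. A vertex outside a triangle cannot be adjacent to exactly one of its vertices, since that vertex would be apart from the cherry formed by the other three.

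Let $x\sim u\sim y$, where $x\neq y$ and $x\not\sim y$. We claim that every neighbor $w$ of $x$ is a neighbor of $y$. By Lemma~\ref{lem:basic}(a) there is a triangle $xup$. As $y$ is adjacent to $u$ but not to $x$, it is adjacent to $p$. If $w\notin\{u,p\}$, then $w$ is adjacent to some $q\in\{u,p\}$, and the triangle $xqw$ forces $y\sim w$.

So vertices at distance two have the same neighbors. Consequently no two vertices are at distance three, and within a component two vertices are non-adjacent exactly when they have the same neighbors. The component is thus complete multipartite. It contains an infinite clique, so it has infinitely many parts.
\end{proof}

Note that lying in the same component, and lying in the same part, are invariant equivalence relations.

\section{Case C) in the proof of Theorem~\ref{thm:core}}\label{sec:C}

We obtain \wqo from the following form of Higman's lemma.

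\begin{lemma}\label{lem:pieces}
Let $V$ be partitioned into pairwise isomorphic pieces that admit \wqo, and let $\lambda$ map $V$ to a finite set $\Lambda$. If the color of each edge $uv$ between different pieces is determined by $\lambda(u)$ and $\lambda(v)$, then $\G$ admits \wqo.
\end{lemma}

\begin{proof}
Let $X$ be a \wqo. Then so is $X\times\Lambda$, with equality on $\Lambda$. Represent a finite $X$-labeled subset of $\G$ by the list of its nonempty intersections with the pieces, each labeled by $X\times\Lambda$. By Higman's lemma these lists form a \wqo. If one list is below another, the union of the witnessing embeddings preserves $\lambda$ and sends different pieces to different pieces. It is therefore an embedding of the $X$-labeled sets.
\end{proof}

Now let $\G$ be infinite, tame and homogeneous, with all large colors of rank $0$.

\paragraph{Large colors form cliques}
Suppose that some invariant equivalence relation has at least two classes, and that all edges between classes have the same color. By Lemma~\ref{lem:basic}(c) the classes are isomorphic and homogeneous, and they omit this color. They admit \wqo by the induction hypothesis, so Lemma~\ref{lem:pieces} applies with constant $\lambda$. We may therefore assume that no such relation exists.

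Let $c$ be large, and apply Lemma~\ref{lem:paw}. The graph $\G_c$ is disconnected, as otherwise its parts would give such a relation. If some part had two vertices, then two colors would occur inside components. Only the third could occur between them, and the components would give such a relation. Hence the components of $\G_c$ are infinite cliques. We call them \emph{$c$-blocks}.

\paragraph{There are finitely many blocks}
Suppose that $a\ne c$ is also large. An $a$-block and a $c$-block share at most one vertex. We construct an induced path $v_1v_2\dots$ of $(V,a\cup c)$ whose edges alternate in color, starting from any $c$-edge. If $v_{n-1}v_n$ has color $c$, then the $a$-block of $v_n$ contains no earlier vertex of the path. Choose $v_{n+1}$ in this infinite block, outside the $c$-blocks of $v_1,\dots,v_n$. The other step is symmetric. The resulting path contradicts tameness.

So $c$ is the only large color. There are then finitely many $c$-blocks, since otherwise Ramsey's theorem, applied to one vertex from each block, would give another large color. Let $\lambda(v)$ be the block of $v$.

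\paragraph{Edges between blocks}
If each vertex sends a single color to each other block, then the color of any edge $uv$ is determined by $\lambda(u)$ and $\lambda(v)$. In this case Lemma~\ref{lem:pieces} applies with singleton pieces. Otherwise some vertex $w$ sends both remaining colors to a block $U$. Name them $a$ and $b$ so that $w$ has infinitely many $b$-neighbors in $U$.

Suppose that $w$ has two $a$-neighbors in $U$, and take distinct $u_1,\dots,u_m\in U$. By Lemma~\ref{lem:basic}(a), for all $i<j$ there is a vertex $w_{ij}$ that sends $a$ to $u_i$ and $u_j$, and $b$ to all the other $u_k$. Given $n$, for $m$ large enough Ramsey's theorem yields $n$ indices, say $1,\dots,n$, such that all the corresponding $w_{ij}$ lie in one block. Then $u_1\,w_{12}\,u_2\,w_{23}\dots u_n$ is an induced path of $\G_a$. As $n$ is arbitrary, this contradicts tameness.

So $w$ has exactly one $a$-neighbor $u$ in $U$. Every ordered $a$-edge is an automorphic image of $(w,u)$, so no vertex has two $a$-neighbors in the same block. Thus $\G_a$ has bounded degree. Its components have bounded diameter, because shortest paths are induced and $\G$ is tame. They are therefore finite, and they are pairwise isomorphic by Lemma~\ref{lem:basic}(c). An edge between two of them has color $c$ if its ends lie in the same block, and color $b$ otherwise. Lemma~\ref{lem:pieces}, with these components as pieces, shows that $\G$ admits \wqo. \qed

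\section{Case B) in the proof of Theorem~\ref{thm:core}}\label{sec:B}

Let $c$ be a large color of finite rank $r\ge1$. Take a $c$-clique of size $r$ apart from a cherry, and delete one of its vertices to obtain $K$. By Lemma~\ref{lem:basic}, $N(K)$ is homogeneous and $c$ is large in it. The rank of $c$ in $N(K)$ is $1$. It suffices to find long paths in $N(K)$, so we assume $r=1$.

The sets $N(v)$, for $v\in V$, are then isomorphic homogeneous 3-graphs that contain a cherry, and in which $c$ is large of rank $0$. By \emph{components} and \emph{parts} of $N(v)$ we mean those of its graph of $c$-edges, as given by Lemma~\ref{lem:paw}. There are at least two components: a cherry consists of a $c$-edge and a vertex adjacent to neither end, so it does not fit in one component.

Call a color \emph{inner} if it occurs inside a part of $N(v)$, and \emph{outer} if it is neither inner nor $c$. Lemma~\ref{lem:basic}(c), applied to $N(v)$, gives the following for every $v$:
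\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{An edge in $N(v)$ is inner if and only if its ends lie in the same part, and outer if and only if they lie in different components.}
\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:rainbow}
No triangle consists of a $c$-edge, an inner edge and an outer edge.
\end{lemma}

\begin{proof}
Suppose that $v\sim y$, that $xy$ is inner, and that $vx$ is outer. As there are only three colors, the outer color is unique.

By homogeneity, the inner edge $xy$ lies in a part of $N(q)$ for some $q$. Take $p$ in another part of the same component. Then $p\sim q$, and both $p$ and $q$ are $c$-neighbors of $x$ and $y$. By~\eqref{eq:star}, $x$ and $y$ have the same $c$-neighbors inside $N(p)$, and also inside $N(q)$. Since $v\sim y$ and $v\not\sim x$, it follows that $v\not\sim p$ and $v\not\sim q$. Hence $v$ lies in a different component of $N(y)$ from $p$ and $q$. In particular $vq$ is outer.

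The map that fixes $v$ and $p$ and sends $q$ to $x$ is therefore a partial isomorphism. Extend it to an automorphism, and let $z$ be the image of $y$. Then $z$ is a $c$-neighbor of $v$, $p$ and $x$. As $z\in N(p)$ and $z\sim x$, we also have $z\sim y$. But now the path $v\sim z\sim p$ joins two different components of $N(y)$, a contradiction.
\end{proof}

We construct an induced path $v_1v_2\dots$ of $\G_c$ in which all edges between non-consecutive vertices are outer, starting from any $c$-edge. Given $v_1,\dots,v_n$, let $L$ be a component of $N(v_n)$ that does not contain $v_{n-1}$. All edges from $v_{n-1}$ to $L$ are outer by~\eqref{eq:star}.

Let $i\le n-2$. The edge $v_iv_n$ is outer, so $v_i\notin L$, and by Lemma~\ref{lem:rainbow} no edge from $v_i$ to $L$ is inner. Moreover, $v_i$ has $c$-neighbors in at most one part of $L$. Indeed, if it had $c$-neighbors $y,y'$ in different parts, then $v_i\sim y'\sim v_n$ would be a path in $N(y)$, contrary to~\eqref{eq:star}.

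Since $L$ has infinitely many parts, some $v_{n+1}\in L$ is joined to each of $v_1,\dots,v_{n-1}$ by an outer edge. So the construction never stops. \qed

\section{Case A) in the proof of Theorem~\ref{thm:core}}\label{sec:A}

Let $c$ be a large color of infinite rank. Throughout this section we work in $\overline{\G_c}$. Two vertices are \emph{linked} if the edge between them has a color other than $c$, and \emph{paths} are induced paths of links. A $c$-clique is now called an \emph{independent set}. We write a cherry as $xyz$, with its middle vertex $y$ linked to $x$ and $z$.

Call a homogeneous 3-graph \emph{loose} if $N(A)\neq\emptyset$ for every finite set $A$. Choosing vertices one at a time, we then find an infinite independent set in each $N(A)$.

\subsection{Making room for isolated vertices}

\begin{lemma}\label{lem:loose}
There is a loose homogeneous 3-graph $\HH$ that contains a cherry and satisfies $\age{\HH}\subseteq\age{\G}$.
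\end{lemma}

\begin{proof}
Take an infinite independent set $\{u_1,u_2,\dots\}$ in $\G$, and put
\[
\G^k=N(\{u_1,\dots,u_k\}),\qquad \K=\bigcap_{k\ge1}\age{\G^k}.
\]
The 3-graphs $\G^k$ are homogeneous and form a decreasing chain. Each contains a cherry, by the assumption on the rank and Lemma~\ref{lem:basic}(a). There are finitely many cherries up to isomorphism, so one of them belongs to $\K$.

Likewise, an amalgamation problem $B_1\leftarrow A\to B_2$ in $\K$ has a solution with at most $|B_1|+|B_2|$ vertices in each $\age{\G^k}$. One such solution works for infinitely many $k$, hence for all $k$. By Fra\"iss\'e's theorem, $\K$ is the age of a homogeneous 3-graph $\HH$.

If $A\in\K$, then a copy of $A$ in $\G^{k+1}$ is apart from $u_{k+1}$, and both lie in $\G^k$. So $\K$ is closed under adding an unlinked vertex. By homogeneity, $\HH$ is loose.
\end{proof}

\subsection{Separating two cherries}

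\begin{lemma}\label{lem:two}
If a loose homogeneous 3-graph contains a cherry, then it contains two cherries that are apart.
\end{lemma}

\begin{proof}
Suppose not, and fix a cherry $\ell_1x\ell_2$. We extend $\{\ell_1,\ell_2\}$ to an independent set $\{\ell_1,\ell_2,\ell_3,\dots\}$ of vertices linked to $x$, so that for every $n\ge2$
\begin{equation}\label{eq:dagger}
\text{$\ell_{n+1}$ is linked to $n$ independent vertices of $N(\{x,\ell_1,\dots,\ell_n\})$.}
\tag{$\dagger$}
\end{equation}
Given $\ell_1,\dots,\ell_n$, choose independent $z_1,\dots,z_n$ in $N(\{x,\ell_1,\dots,\ell_n\})$. Some automorphism exchanges $\ell_i$ with $z_i$ for every $i\le n$. Let $\ell_{n+1}$ be the image of $x$ under it. This vertex is linked to $z_1,\dots,z_n$ and is apart from $\ell_1,\dots,\ell_n$. The cherries $\ell_1x\ell_2$ and $z_1\ell_{n+1}z_2$ are disjoint, and $x\ell_{n+1}$ is the only possible link between them. As they are not apart, $\ell_{n+1}$ is linked to $x$.

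Now choose $4\le i<j$ such that $x\ell_i$ and $x\ell_j$ have the same color. By~\eqref{eq:dagger}, $\ell_j$ is linked to every vertex of some four-element independent set $Z\subseteq N(\{x,\ell_1,\ell_2,\ell_i\})$. Some automorphism fixes $x,\ell_1,\ell_2$ and exchanges $\ell_i$ with $\ell_j$. It maps $Z$ to an independent set $Z'\subseteq N(\{x,\ell_1,\ell_2,\ell_j\})$ of vertices linked to $\ell_i$. In particular, $Z$ and $Z'$ are disjoint.

\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt},scale=0.9]
\node[v,label=above:$x$] (x) at (0,1.7) {};
\node[v,label=left:$\ell_1$] (a) at (-1.2,2.1) {};
\node[v,label=right:$\ell_2$] (b) at (1.2,2.1) {};
\node[v,label=left:$\ell_j$] (j) at (-1.9,0.9) {};
\node[v,label=right:$\ell_i$] (i) at (1.9,0.9) {};
\draw[thick] (a)--(x)--(b) (j)--(x)--(i);
\foreach \k in {1,...,4} {
  \node[v] (z\k) at (-3.4+0.6*\k,0) {};
  \node[v] (t\k) at (3.4-0.6*\k,0) {};
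  \draw[thick] (j)--(z\k) (i)--(t\k);
}
\draw[dashed] (z4) to[bend right=15] (t4);
\draw[dashed] (z3) to[bend right=25] (t3);
\node at (-3.4,0) {$Z$};
\node at (3.4,0) {$Z'$};
\end{tikzpicture}
\end{center}

The set $Z\cup Z'$ is apart from the cherry $\ell_1x\ell_2$, so it contains no cherry. Each vertex of $Z$ is therefore linked to at most one vertex of $Z'$. Take any two vertices $s,t\in Z$, and two vertices $s',t'\in Z'$ linked to neither of them. The cherries $s\,\ell_j\,t$ and $s'\ell_i\,t'$ are apart, a contradiction.
\end{proof}

\subsection{Lengthening paths}

\begin{lemma}\label{lem:paths}
For every $n\ge3$, every loose homogeneous 3-graph that contains a cherry contains a path with $n$ vertices.
\end{lemma}

\begin{proof}
We use induction on $n$, for all such 3-graphs at once. For $n=3$ the cherry is the required path. Assume the statement for $n$. By Lemma~\ref{lem:two} there is a cherry $Q=q_1q_2q_3$ such that $N(Q)$ contains a cherry. The 3-graph $N(Q)$ is homogeneous by Lemma~\ref{lem:basic}(b), and it is loose because $N(Q\cup A)\ne\emptyset$ for every finite $A$. By the induction hypothesis it contains a path $p_1\dots p_n$.

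Both $q_1$ and $p_n$ are apart from $\{p_1,\dots,p_{n-2},q_3\}$. So some automorphism fixes this set pointwise and sends $q_1$ to $p_n$. The image $w$ of $q_2$ is linked to $p_n$ and $q_3$, and is apart from $p_1,\dots,p_{n-2}$. Being linked to $q_3$, it is none of the $p_i$. If $w$ is linked to $p_{n-1}$, then $p_1\dots p_{n-1}\,w\,q_3$ is a path with $n+1$ vertices. Otherwise $p_1\dots p_n\,w$ is one.
\end{proof}

By Lemmas~\ref{lem:loose} and~\ref{lem:paths}, $\overline{\G_c}$ has arbitrarily long induced paths. This settles Case A) and completes the proof of Theorem~\ref{thm:core}. \qed

\end{document}
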